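\documentclass[prd,nofootinbib,amsmath]{revtex4}
\usepackage{amssymb}
\newcommand{\Per}{\operatorname{Per}}
\begin{document}

\title{Sharp thresholds for chaos in the quark-gluon cascade map}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
The cascade map $x\mapsto Rxq(x)$ has been seen numerically to become chaotic for one fitted quark density $q$. We prove a comparison theorem for whole classes of densities. If $q^{1/b}$ is concave, the map has every period of $rx(1-x)^b$, where $r=Rq(0)$. If $q^{1/b}$ is convex and the map is unimodal, it has no other periods. A logarithmic version holds for every Regge exponent. This gives optimal bounds for the appearance of each period and for the onset of chaos. For the fitted density we prove that the onset is a single point $R_\infty\in[0.91,0.96)$, and that positive Lyapunov exponents occur for a set of $R$ of positive measure in every neighbourhood of it.
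\end{abstract}

\maketitle

Perturbative QCD describes how parton distributions change with the scale, but it does not fix their shape, which has to be fitted to data. A conclusion drawn from a nonlinear model of the cascade is therefore more reliable if it does not depend on the fit.

Temiraliev \cite{Tem} modelled the cascade by iterating the quark momentum distribution, and found period doubling and chaos numerically for one parametrization. Kharzeev and Tuchin \cite{KT} reduced a discrete Balitsky--Kovchegov equation to the logistic map. Zhu, Shen and Ruan \cite{Zhu} computed positive Lyapunov exponents for a modified BFKL equation. Each of these works treats one particular nonlinearity.

The rigorous results on the order of bifurcations that we know of also concern special families. Entropy is monotone in the parameter for quadratic maps \cite{MT}, for certain holomorphic families \cite{LSS}, and, by a recent theorem of Smania \cite{Sma}, for $|x|^\ell+c$ with real $\ell>1$. A negative Schwarzian derivative alone does not give monotonicity \cite{Bru}. Here we compare maps of \emph{different shapes}. One of the two maps is only $C^1$, obeys no Schwarzian condition, and may have many attractors.

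Three earlier ideas enter the proof. Distances are measured from the critical value and convexity of return branches is used, as in \cite{Sma}. Lemma 1 compares maps by their distance from a fixed point, as in Blokh and Snider \cite{BS} and in Cull's enveloping method \cite{Cull}. Lemma 2 is a nonlinear relative of the invariant cone found by Eckmann and Epstein \cite{EE} for the linearized doubling operator.

The cascade map for the momentum fraction is
\begin{equation}\label{map}
x_{n+1}=F(x_n),\qquad F=Rf,\qquad f(x)=xq(x).
\end{equation}
We call $F$ a \emph{profile} with Regge exponent $a>0$ if it is positive and $C^1$ on an interval $(0,L)$, $L\le\infty$, tends to zero at both ends, has exactly one critical point, and satisfies $F(x)/x^a\to A\in(0,\infty)$ as $x\to0$. An orbit that leaves $(0,L)$ is stopped. We write $\Per F$ for the set of least periods $n\ge2$, and $h(F)$ for the supremum of the topological entropy over compact invariant sets. The number
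\[
r(F)=A\,(\max F)^{a-1}
\]
does not change when the unit of $x$ is changed. For $a=1$ it equals $Rq(0)$.

We use two kinds of reference map $B$, each with a shape function $\chi$ of the profile:
\begin{equation}\label{ref}
\begin{array}{lll}
a=1,\ 1\le b<\infty: & B=Cx(1-x)^b, & \chi=(F/x)^{1/b};\\[2pt]
a>0,\ b=\infty: & B=Cx^ae^{-x}, & \chi=\log(F/x^a).
\end{array}
\end{equation}
The counting rules suggest $b=1$ for mesons and $b=3$ for nucleons. In both lines $r(B)$ increases from $0$ to $\infty$ with $C$.

\medskip\noindent\textbf{Theorem 1.} \emph{The set $\Per B$ is nondecreasing in $C$. Let $F$ be a profile, and choose $C$ so that $r(B)=r(F)$.}

(i) \emph{If $\chi$ is concave, then $\Per F\supset\Per B$ and $h(F)\ge\frac23h(B)$.}

(ii) \emph{If $\chi$ is convex, then $\Per F\subset\Per B$ and $h(F)\le\frac32h(B)$.}
\medskip

Let $r_n$ be the infimum of the values $r(B)$ at which $B$ has period $n$, and $r_\infty$ the infimum of those at which $h(B)>0$. Every profile with concave $\chi$ has period $n$ when $r(F)>r_n$, and positive entropy when $r(F)>r_\infty$. Every profile with convex $\chi$ lacks period $n$ when $r(F)<r_n$, and has zero entropy when $r(F)<r_\infty$. \emph{All these thresholds are optimal}, because $B$ belongs to both classes. The known numerical values \cite{May} are $r_\infty\approx3.570$ for $b=1$ and $\log r_\infty\approx2.692$ for $a=1$, $b=\infty$.

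Case (i) with $b=\infty$ contains every valence form $x^a(1-x)^{\delta}(1+\gamma x)$ with $a,\delta>0$ and $\gamma>-1$. For $a=1$ it also gives a criterion in terms of the number and momentum integrals $N=\int q\,dx$ and $M=\int xq\,dx$. If $q$ is nonincreasing, then $x\ge q(0)^{-1}\int_0^xq$, so $M\ge N^2/2q(0)$. Hence, when $\chi$ is concave,
\[
RN^2/M>2r_\infty\quad\Longrightarrow\quad h(F)>0 .
\]

The distribution used in \cite{Tem} is
\begin{equation}\label{fit}
f(x)=1.8x(1-x)^{5/2}+3.6x(1-x)^{3/2}+0.1(1-x)^6 .
\end{equation}
Its valence part satisfies (i) with $b=5/2$ and (ii) with $b=3/2$. The sea term does not vanish at $x=0$, so the full map needs its own statement.

\medskip\noindent\textbf{Theorem 2.} \emph{Let $F_R=Rf$, with $f$ given by (\ref{fit}) and $0<R\le1$.}

(i) \emph{The set $\Per F_R$ is nondecreasing in $R$. There is $R_\infty\in[0.91,0.96)$ such that $h(F_R)>0$ if and only if $R>R_\infty$.}

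(ii) \emph{Every interval $(R_\infty,R_1)$, $R_1\le1$, contains a set of parameters of positive Lebesgue measure for which $F_R$ has an absolutely continuous invariant probability measure and almost every $x_0\in[0,1]$ has a positive Lyapunov exponent.}
\medskip

We use two standard facts \cite{ALM,MS}. The first is Sharkovskii's theorem, which holds for any continuous map from an interval to $\mathbb R$. The second concerns unimodal maps. Their entropy is zero if and only if all periods are powers of two. Otherwise let $k$ be the least integer such that $2^kn$ is a period for some odd $n\ge3$, and let $\tau=(1+\sqrt5)/2$. Then $2^kh$ lies in $[\log\tau,\log2]$ if $3\cdot2^k$ is a period, and in $[\log\sqrt2,\log\tau]$ if it is not. In each interval the ratio of the endpoints exceeds $2/3$. So for unimodal maps
\begin{equation}\label{ent}
\Per T\subset\Per\tilde T\quad\Longrightarrow\quad h(\tilde T)\ge\tfrac23h(T),
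\end{equation}
and it suffices to compare periods.

We now set up the renormalization. It is convenient to turn the map upside down, put its critical value at $0$, and work with inverse branches. A \emph{fold} of depth $\beta\in(0,\infty]$ is a pair of continuous functions $g_\pm:[0,\beta)\to(-\infty,\beta)$, of class $C^1$ on $(0,\beta)$, with
\[
g_-(0)=g_+(0)=c,\qquad g_-'<0<g_+' .
\]
They are the inverse branches of a unimodal map $T$ with minimum $T(c)=0$. If $c\le0$, then $\Per T$ is empty. If $c>0$, then $g_-$ has a unique fixed point $p\in(0,c)$, and we put
\[
w=g_+(p),\qquad D=g_-(w).
\]
The \emph{doubled fold} $\mathcal Rg=(g_-\circ g_+,\ g_-\circ g_-)$ has depth $p$ and turning point $g_-(c)$. Its map $T_1$ is $T^2$ restricted to $(D,p)$. A cycle of $T_1$ of period $n$ gives a cycle of $T$ of period $2n$.

In a cycle of period at least two, the predecessor of the largest point lies on the decreasing branch, and hence below $p$. There are two cases.
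\begin{itemize}
\item If $D\ge0$, then $T^2$ maps each of $[D,g_-(c)]$ and $[g_-(c),p]$ onto $[0,p]\supset[D,p]$. This horseshoe gives $T$ every even period.
\item If $D<0$, then every cycle of period at least two lies in $[0,T(0)]\subset[0,w)$. It alternates between the two sides of $p$, so it comes from a cycle of $T_1$.
\end{itemize}

A fold is a \emph{model} if $T$ is convex and, when $c>0$, $T$ is $C^3$ with negative Schwarzian derivative on $[D,w]\setminus\{c\}$. Convexity means that $|g_\pm'|$ are nonincreasing. The Schwarzian $ST=T'''/T'-\frac32(T''/T')^2$ is negative for a composition of such maps, and $ST<0$ makes $|T'|^{-1/2}$ strictly convex on each monotone branch.

A fold $\tilde g$ of depth $\tilde\beta\ge\beta$ \emph{dominates} $g$, with factor $\rho\le1$, if
\begin{align}
|\tilde g_\pm'(\tilde\eta)|&\le\rho\,|g_\pm'(\eta)| &&\text{for } 0<\eta<\beta,\quad \eta\le\tilde\eta<\tilde\beta, \label{d1}\\
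\tilde g_+(\eta)&\ge g_+(\eta) &&\text{for } 0\le\eta<\beta. \label{d2}
\end{align}
Then $\tilde c\ge c$, and integration of (\ref{d1}) gives $\tilde g_-\ge g_-$. If $c>0$, it follows that $\theta=\tilde p/p\ge1$. The rescaled fold $\hat g_\pm(\eta)=\tilde g_\pm(\theta\eta)/\theta$ has the same fixed point $p$ as $g$, and its map is conjugate to $\tilde T$.

\medskip\noindent\textbf{Lemma 1.} \emph{Let $\tilde g$ dominate $g$, with $c>0$. Let $z$ and $\hat z$ be in the domains of $g$ and $\hat g$, with $\hat z$ between $p$ and $z$. Then $\hat g_-(\hat z)$ lies between $p$ and $g_-(z)$. If $z\ge p$, then $\hat g_+(\hat z)$ lies between $p$ and $g_+(z)$. Moreover $p-\hat D\le\rho(p-D)$.}

\smallskip\noindent\emph{Proof.} By (\ref{d1}), $|\hat g_\pm'|\le\rho|g_\pm'|$ on the common domain. Integration from $p$ to $\hat z$ gives $|\hat g_-(\hat z)-p|\le\rho|g_-(z)-p|$, and both points are on the same side of $p$. For $z\ge p$,
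\[
0<\hat g_+(\hat z)-p=\int_0^p|\hat g_-'|+\int_0^{\hat z}|\hat g_+'|\le g_+(z)-p .
\]
In particular $p<\hat w\le w$. The first estimate with $z=w$ and $\hat z=\hat w$ gives the last claim. $\square$

\medskip\noindent\textbf{Lemma 2.} \emph{Let $\tilde g$ dominate $g$ with factor $\rho$, and let $c>0$ and $g_-(c)>0$. Suppose that one of the two folds is a model whose fixed point has multiplier $-\lambda<-1$. Then the double of that fold is a model, and $\mathcal R\tilde g$ dominates $\mathcal Rg$ with factor $\rho$.}

\smallskip\noindent\emph{Proof.} For the first claim, denote the model by $g$. Its doubled map has negative Schwarzian by composition. On $(D,g_-(c))$ the map $T$ takes values in $(c,w)$, where it is increasing and convex, so $T^2$ is convex there. On $(g_-(c),p]$ the map $T^2$ is increasing and $\phi=((T^2)')^{-1/2}$ is convex. At the right endpoint
\[
(T^2)''(p)=\lambda(\lambda-1)\,T''(p)\ge0 .
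\]
Thus $\phi'(p)\le0$, so $\phi$ is nonincreasing and $T^2$ is convex on this branch too.

Now return to the two folds. Take $0<\tilde\eta<\tilde p$ and put $\eta^*=\min(\tilde\eta,p)$. Then
\[
\tilde g_\pm(\tilde\eta)\ge g_\pm(\eta^*).
\]
For $\tilde\eta\le p$ this is already known. For $\tilde\eta>p$ it follows from $\tilde g_+(\tilde\eta)\ge g_+(p)$ and $\tilde g_-(\tilde\eta)>\tilde p\ge g_-(p)$. The chain rule and (\ref{d1}) now give
\[
|(\tilde g_-\circ\tilde g_\pm)'(\tilde\eta)|\le\rho\,|(g_-\circ g_\pm)'(\eta^*)| .
\]
If $g$ is the model, the right side only grows when $\eta^*$ is lowered. If $\tilde g$ is the model, use the inequality at $\tilde\eta=\eta<p$, and note that the left side only falls when $\tilde\eta$ is raised. Either way, (\ref{d1}) holds for the doubled folds.

For (\ref{d2}), put $\psi=g_-\circ g_-$ and $\tilde\psi=\tilde g_-\circ\tilde g_-$. Applying Lemma 1 twice gives $\tilde\psi(\theta\eta)\ge\theta\psi(\eta)$ on $[0,p]$. Both functions are therefore positive at $0$, and one of them is concave. If $\psi$ is concave, then $\tilde\psi(\eta)\ge\theta\psi(\eta/\theta)\ge\psi(\eta)$. If $\tilde\psi$ is concave, then $\tilde\psi(\eta)\ge\tilde\psi(\theta\eta)/\theta\ge\psi(\eta)$. $\square$

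\medskip\noindent\textbf{Proposition.} \emph{If $\tilde g$ dominates $g$ and either of them is a model, then $\Per T\subset\Per\tilde T$.}

\smallskip\noindent\emph{Proof.} We use induction on $n\in\Per T$. Since such an $n$ exists, $c>0$.

\emph{Odd $n$.} Go backwards around the cycle, starting at a point $z_0<p$. To a step from $z$ to its predecessor $z'$, assign $\hat g_+$ if both points exceed $p$, and $\hat g_-$ otherwise. By Lemma 1, the assigned branch sends points between $p$ and $z$ to points between $p$ and $z'$. When $z<p$ we use here that $p<g_-(z)\le z'$. So the composition of the $n$ branches maps $[z_0,p]$ into itself and has a fixed point.

Two consecutive points of the cycle cannot both lie below $p$. As $n$ is odd, $\hat g_+$ is used at least once. The resulting cycle of $\hat T$ thus contains a point above $p$ and a point not above $p$. Its period is an odd divisor of $n$ greater than one, so $n\in\Per\tilde T$ by Sharkovskii's theorem.

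\emph{Even $n$.} If $\hat D\ge0$, then $\tilde T$ has all even periods. So assume $\hat D<0$. By Lemma 1, $D<0$ as well.

We first show that the fixed point of the model repels. The map $T$ has a two-cycle $z_1<p<z_2$. Let $\bar g$ be whichever of $g,\hat g$ is a model, and put
\[
t_1=\bar g_-(z_1),\qquad t_2=\bar g_-(t_1),\qquad t_3=\bar g_-(t_2).
\]
Lemma 1, which also applies with $\hat g=g$, gives $p<t_1\le z_2$ and $z_1\le t_2<p$. Hence $p<t_3\le t_1$. The increasing map $\bar T^2$ sends $[t_2,t_3]$ onto $[z_1,t_1]\supset[t_2,t_3]$ and fixes $p$. So its derivative is at least $1$ at some point on each side of $p$. All the points involved lie in $[0,\bar c]\subset[\bar D,\bar w]$. Strict convexity of $((\bar T^2)')^{-1/2}$ then gives $|\bar T'(p)|>1$.

By (\ref{d1}), $|\tilde T'(\tilde p)|\ge|T'(p)|$. Thus $\tilde p$ repels whichever fold is the model, and $\tilde\psi(\eta)>\eta$ just below $\tilde p$. If $\tilde g_-(\tilde c)\le0$, then $\tilde\psi$ has a fixed point in $[0,\tilde p)$. Otherwise $\tilde g_-\circ\tilde g_+$ has one. In both cases $2\in\Per\tilde T$.

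If $n\ge4$, then $n/2\in\Per T_1$ because $D<0$. In particular $g_-(c)>0$, so Lemma 2 applies. By induction $n/2\in\Per\tilde T_1$, and therefore $n\in\Per\tilde T$. $\square$

\medskip\noindent\textbf{Proof of Theorem 1.} Let $\varepsilon=xF'/F$, and call $\eta=\log(\max F/F(x))$ the depth of $x$. For $B$, the function $\varepsilon$ decreases from $a$ to $-\infty$. So the depth for $B$ is a function $d(\varepsilon)$, which increases with $|\varepsilon|$ on each side of $0$. This function is unchanged if either axis of the graph of $B$ is rescaled.

Fix $x$ with $\chi'(x)<0$, and replace $\chi$ by its tangent line at $x$. This gives a rescaled reference map $F_x$ with the same value and the same $\varepsilon$ as $F$ at $x$. Therefore
\[
\log\big(\max F_x/F(x)\big)=d(\varepsilon(x)).
\]

If $\chi$ is concave, then $F\le F_x$, so $\eta\le d(\varepsilon(x))$. At points where $\chi'\ge0$ we have $\varepsilon\ge a$. Hence, at equal depth and on the same side of the maximum,
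\begin{equation}\label{steep}
|\varepsilon_F|\ge|\varepsilon_B| .
\end{equation}
If $\chi$ is convex, then $\chi'<0$ everywhere because $F\to0$ at $L$. Also $F\ge F_x$ wherever $F_x$ is positive. So (\ref{steep}) is reversed.

In the coordinate $z=\log(\max F/x)$, a profile becomes a fold of infinite depth with
\[
|g_\pm'|=1/|\varepsilon|,\qquad g_+(\eta)=\frac{\eta+\log r(F)}{a}+o(1)\quad(\eta\to\infty).
\]
In the concave case, $g_+^F-g_+^B$ is nonincreasing by (\ref{steep}), and it tends to $0$. Consequently, at equal arguments,
\begin{equation}\label{eq}
|(g_\pm^F)'|\le|(g_\pm^B)'|,\qquad g_\pm^F\ge g_\pm^B .
\end{equation}
In the convex case both inequalities are reversed. Raising $C$ adds a positive constant to $g_\pm^B$, so (\ref{eq}) also holds between two reference maps.

For $b=\infty$, the reference map in the variable $y=\log x$ is $G(y)=ay-e^y+\log C$. It is concave, and $2G'G'''-3G''^2=-e^y(2a+e^y)<0$. So it is a model.

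For $b<\infty$, pass to the coordinate $1-e^{-z/b}$, which is affine in $u=x^{1/b}$. The folds now have depth $1$, and their derivatives are multiplied by $e^{(\eta-g_\pm(\eta))/b}$. This preserves (\ref{eq}). The reference map becomes $G(u)=C^{1/b}u(1-u^b)$. It is concave, and
\[
2G'G'''-3G''^2=-C^{2/b}\,b(b+1)u^{b-2}\big[2(b-1)+(b+1)(b+2)u^b\big]<0 .
\]
So it is again a model.

Since $|(g^B_\pm)'|$ is nonincreasing, (\ref{eq}) gives domination with $\rho=1$. The reversed inequalities give domination in the opposite direction. The Proposition and (\ref{ent}) complete the proof. $\square$

\medskip\noindent\textbf{Proof of Theorem 2.} All decimals below are direct evaluations of explicit functions. Put $s=1-x$ and write $f=s^{3/2}\Phi$, $f'=s^{1/2}\Pi$, where
\[
\Phi=5.4x-1.8x^2+0.1s^{9/2},\qquad \Pi=5.4-17.1x+6.3x^2-0.6s^{9/2}.
\]
On $[0,1]$ we have $\Phi'>0$, $\Phi''<0$, $\Pi'<0$ and $0<\Pi''\le12.6$. Since $\Phi(0)>0$, the quantity $\nu=x\Phi'/\Phi$ lies in $(0,1)$ for $x>0$. From $\Pi(0.35)>0$, $-0.021<\Pi(0.36)<0$ and $f(0.36)=0.88276\ldots$, the map has a single nondegenerate maximum at some $x_c\in(0.35,0.36)$, with $v=f(x_c)<0.883$.

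\emph{The fitted map is a model.} Let $G=f^{2/3}$, regarded as a function of $u=x^{2/3}$, and let $0.1\le x\le0.9$. With $\varepsilon=xf'/f=\nu-3x/(2s)$, the sign of $G''$ is that of
\[
x\varepsilon'+\tfrac23\varepsilon(\varepsilon-1)=\frac{x^2\Phi''}{\Phi}+\frac{\nu(1-\nu)}3-\frac xs\Big(\frac12+2\nu\Big).
\]
As $x/s\ge1/9$, this is less than $\nu/9-\nu^2/3-1/18<0$.

Put $m=\Pi'/\Pi$ and $\mu=\Phi'/\Phi$. The sign of $SG$ is that of
\[
Sf+\frac5{18}\,\frac{\varepsilon^2-1}{x^2}
=\frac{\Pi''}{\Pi}-\frac32m^2+\frac m{2s}-\frac{5\mu}{6s}+\frac5{18}\,\frac{\nu^2-1}{x^2}.
\]
The last two terms are negative. For $x<x_c$ we have $m<0$ and $\Pi\Pi''\le4.8\cdot12.6<\frac32\cdot9^2<\frac32\Pi'^2$, so the sum is negative. For $x>x_c$ we have $\Pi''/\Pi<0$. Also $s\ge0.1$ and $\mu\ge\mu(0.9)>0.6$, so
\[
\frac m{2s}-\frac32m^2\le\frac1{24s^2}\le\frac5{12s}<\frac{5\mu}{6s}.
\]
Thus $G$ is concave with $SG<0$ on this range.

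Cycles of period at least two require $Rv>x_c$, and they lie in $[F_R^2(x_c),Rv]$. We have $F_R^2(x_c)=\xi f(\xi)/v$ with $\xi=Rv\in(x_c,v]$. Since $\xi f(\xi)$ is log-concave, this is at least $\min(x_c,f(v))>0.13$. So we may change $G$ outside $0.1\le x\le0.9$ without changing these cycles. Because $\varepsilon(0.1)<1$, we can extend it to a concave $C^1$ function that vanishes at $u=0$ and at a right endpoint.

The fixed point to the right of $x_c$ is below $0.63$, since $f(0.63)=0.605\ldots$. Its other preimage exceeds $0.13$, since $f(0.13)=0.588\ldots$. The right preimage of that point is below $0.9$, since $f(0.9)<0.11$. Hence $[D,w]$ corresponds to a subinterval of $0.1<x<0.9$.

In the coordinate $z=1-u/(Rv)^{2/3}$, each $F_R$ therefore gives a model of depth $1$. The functions $1-g_\pm$ are positive and proportional to $R^{-2/3}$. So for $R>R_0$ the fold at $R$ dominates the fold at $R_0$ with factor
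\begin{equation}\label{rho}
\rho=(R_0/R)^{2/3}.
\end{equation}
By the Proposition, $\Per F_R$ is nondecreasing. Positive entropy is an open condition \cite{ALM}, so the parameters with zero entropy form an interval $(0,R_\infty]$.

\emph{Location of the onset.} Write $H=F_R^2$. At $R=0.91$,
\[
H(x_c)>0.251,\qquad F_R(0.25)>0.74,\qquad H(0.25)<0.35<x_c .
\]
The first two inequalities give $D<0$. The map $H$ sends $[0.25,x_c]$ monotonically into itself, and this interval contains $[H(x_c),H^2(x_c)]$. So the only possible periods of $F_R$ are $1,2,4$, and $R_\infty\ge0.91$.

At $R=0.96$, to four decimals,
\[
H(0.36)=0.1878,\quad H(0.188)=0.4646,\quad H(0.464)=0.2717,\quad H(0.27)=0.2558 .
\]
So $H$ has a fixed point $y\in(0.188,0.27)$. It maps each of $[y,0.36]$ and $[0.36,0.464]$ over $[0.188,y]$, and it maps $[0.188,y]$ over their union. Hence $F_R^4$ has a horseshoe and $R_\infty<0.96$. This proves (i).

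\emph{Positive Lyapunov exponents.} For $0.9\le R\le1$, every orbit enters the invariant interval $[0.1,0.89]$. There the family is analytic, and it has negative Schwarzian in the coordinate $u$.

We use the following form of Jakobson's theorem \cite{Jak,MS}. Consider a smooth unimodal family with a nondegenerate critical point. Suppose that at $R_0$ all cycles repel and the critical value is preperiodic. Suppose also that the difference between the critical value and the continuation of this preperiodic point has nonzero derivative at $R_0$. Then $R_0$ is a density point of parameters at which the derivative along the orbit of the critical value grows exponentially. With negative Schwarzian, such maps have an absolutely continuous invariant probability measure and a positive Lyapunov exponent almost everywhere \cite{NK}.

Let $p_k(R)$ and $D_k(R)$ denote $p$ and $D$ for the fold doubled $k$ times. The condition $D_k=0$ describes the merging of $2^{k+1}$ bands. Its kneading sequence is strictly preperiodic and has entropy $2^{-k-1}\log2$. Choose $k$ so that this is less than $h(F_{R_1})$. By the intermediate value theorem for kneading sequences, the sequence occurs at some $R_0\in(R_\infty,R_1)$. Since the Schwarzian is negative, all cycles repel at $R_0$ and $D_k(R_0)=0$ \cite{MS}.

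Near $R_0$, the smooth function $D_k(R)$ is the continuation of the preperiodic point, while the critical value stays at $z=0$. For $R$ slightly above $R_0$, apply Lemma 2 $k$ times with the factor (\ref{rho}), and then Lemma 1. This gives
\[
D_k(R)\ge\big[1-(R_0/R)^{2/3}\big]\,p_k(R_0),
\qquad\text{so}\qquad
D_k'(R_0)\ge\frac{2p_k(R_0)}{3R_0}>0 .
\]
Jakobson's theorem applies at $R_0$, which proves (ii). $\square$

\medskip
\textbf{Conclusion:} Chaos in the cascade map is not a feature of one fit. For every density with concave $q^{1/b}$ it is forced by the single number $Rq(0)$, and the counting-rule shape $(1-x)^b$ is the last to acquire each period. Among unimodal maps with convex $q^{1/b}$, the same shape is the first. For the distribution (\ref{fit}), periods never disappear as $R$ grows to $1$, the onset of chaos is unique, and exponential sensitivity to initial conditions occurs for a set of parameters of positive measure. Two limits remain. Entropies are compared only up to the factor $2/3$. The map (\ref{map}) is taken as a model and is not derived from QCD.

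\end{document}
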